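# Collapse of the nearly dark family onto a single dark state in many-body cavity-atom systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the thermodynamic limit, V-shaped atoms coupled to both quadratures of a lossy cavity have a continuous family of stable, nearly dark states. We determine the fate of this family at finite atom number $N$, without truncating or eliminating the cavity. For all nonzero couplings, every initial state becomes exactly dark, and each SU(3) multiplet contains exactly one dark state. The nearly dark states are therefore metastable. Quantum fluctuations move them on a time scale proportional to $N$, according to a closed drift equation that we derive with a controlled error. Throughout a wedge of couplings around the balanced line, the exact dark state of bosonic atoms is prepared at the sharp time $N\ln N/\Gamma$, with $\Gamma$ given explicitly.

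---

Dissipation prepares a pure many-body state when that state is dark and nothing else can trap the dynamics [1]. Collective systems make the second condition delicate. Mean-field theory is exact when $N\to\infty$ at fixed time [2], but its attractors need not survive when the limits are exchanged.

Lin *et al.* [3] found that cavity loss stabilizes a two-parameter family of inverted states of three-level atoms, only one of which is exactly dark. Fan and Jia [4] extended the family to unequal co- and counter-rotating couplings, and Adiv, Krauskopf and Parkins [5] mapped the bifurcations of the spin-1 realization. These studies take $N\to\infty$ first, as does a recent analysis of fluctuations around a driven Rydberg dark state [6]. The closest finite-$N$ work we know is Ref. [7], on multilevel superradiance. There, a mean-field dark state emits $O(1)$ photons and settles into a nearby exact dark state.

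In this work, we show that the model of Ref. [3] behaves differently: its nearly dark states travel a macroscopic distance to a single final state. The model is

$$H=\omega a^\dagger a-\omega_0\Sigma_{00}+a^\dagger J+aJ^\dagger,\qquad \dot\rho=\mathcal L\rho=-i[H,\rho]+\kappa(2a\rho a^\dagger-\{a^\dagger a,\rho\}),\tag{1}$$

where we have rephased $a$ and dropped a constant. With $\Sigma_{\mu\nu}=\sum_j|\mu\rangle_j\langle\nu|_j$,

$$J=A+B,\qquad A=\frac{\Sigma_{0b}}{\sqrt N},\qquad B=\frac{\Sigma_{c0}}{\sqrt N},\qquad |b\rangle,|c\rangle=\lambda_1|1\rangle\mp\lambda_2|2\rangle .$$

All of $\omega,\omega_0,\kappa,\lambda_1,\lambda_2$ are positive and independent of $N$. We write

$$\lambda^2=\lambda_1^2+\lambda_2^2,\qquad s=\lambda_1^2-\lambda_2^2,\qquad y_*=4\lambda_1^2\lambda_2^2/\lambda^2,\qquad R=\omega^2+\kappa^2 .$$

The dark state of Ref. [3] is $|D\rangle=[(\lambda_2|1\rangle+\lambda_1|2\rangle)/\lambda]^{\otimes N}$. Our three results are proved in the Supplementary Material (SM).

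We begin with the steady states. Let $\mathcal D=\ker A\cap\ker B\subset(\mathbb C^3)^{\otimes N}$, and let $\Pi$ project onto $\mathcal D\otimes|\mathrm{vac}\rangle$.

**Result 1.** *For every $N$ and every initial state, $\mathrm{Tr}\,\Pi\rho(t)$ increases to one. Each irreducible SU(3) component, with Young diagram $(\mu_1,\mu_2,\mu_3)$, contains exactly one ray of $\mathcal D$, and this ray has $\mu_2$ atoms in level $|0\rangle$.*

The steady states are thus exactly the density matrices on $\mathcal D\otimes|\mathrm{vac}\rangle$ that commute with $\Sigma_{00}$. The dimension of $\mathcal D$ is the Motzkin number $1,2,4,9,21,\dots$ In the symmetric sector, which describes a condensate, every state converges in trace norm to $|D,\mathrm{vac}\rangle$. This includes the superradiant states. The proof uses only the linear independence of $|b\rangle$ and $|c\rangle$, so it also covers the model of Ref. [4] whenever both rotating components are present.

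We next follow the nearly dark states in time. An inverted state $|u\rangle^{\otimes N}$ has $u=(\sqrt{N_1/N},\,e^{i\theta}\sqrt{1-N_1/N})$. With $\eta_\mu=\lambda_\mu|u_\mu|$, define

$$p=\eta_1-\eta_2e^{i\theta},\quad q=\eta_1+\eta_2e^{i\theta},\quad Z=p/q,\quad x=|p|^2,\quad y=|q|^2,\quad\Delta=y-x .$$

The dark state is $Z=0$, and the stable family of Ref. [3] is the disk

$$|Z|^2<r_c^2=\frac{\kappa^2+(\omega-\omega_0)^2}{\kappa^2+(\omega+\omega_0)^2}.\tag{2}$$

In the slow time $\tau=t/N$, the back-action of the fluctuations produces the drift

$$\frac{dZ}{d\tau}=v(Z)=\frac{\omega_0^2Z}{SE}\Big\{-(R+\Delta)\big[\kappa\lambda^2y_*+4\omega s\,\eta_1\eta_2\sin\theta\big]+i\lambda^2\big[y_*\Theta+\omega\Delta(R+\Delta)\big]\Big\},\tag{3}$$

where

$$\begin{aligned}S&=\Delta(R+\omega_0^2)-2\omega\omega_0(x+y),\\ E&=R\omega_0^2+2\omega\omega_0(x+y)+\Delta^2,\\ \Theta&=R(\Delta-\omega_0^2)/\omega_0-2\omega(x+y).\end{aligned}$$

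**Result 2.** *Start from $|u_0\rangle^{\otimes N}|\mathrm{vac}\rangle$. Suppose that the solution $Z_\tau$ of Eq. (3), with corresponding state $u_\tau$, lies in the disk (2) for $0\le\tau\le T$. Then the one-atom density matrix obeys*

$$\big\|\rho^{(1)}(N\tau)-|u_\tau\rangle\langle u_\tau|\big\|_1\le C_T/\sqrt N\qquad(0\le\tau\le T).$$

The multistability of Ref. [3] is recovered for $t\ll N$, and Eq. (3) describes what follows. Since $\eta_1\eta_2\le\lambda_1\lambda_2/2$, the radius $|Z|$ decreases throughout the disk when

$$\omega|\lambda_1^2-\lambda_2^2|<2\kappa\lambda_1\lambda_2 .\tag{4}$$

This wedge is exactly the region between the two first-order superradiant lines of Ref. [3]. Near the origin $|Z|^2$ decays at the rate

$$\Gamma=\frac{2\kappa\lambda^2\omega_0^2\,(\omega^2+\kappa^2+y_*)}{[\kappa^2+(\omega-\omega_0)^2]\,[(\omega\omega_0+y_*)^2+\kappa^2\omega_0^2]}.\tag{5}$$

The same rate controls the many-body fidelity $\mathcal F(t)=\langle D,\mathrm{vac}|\rho(t)|D,\mathrm{vac}\rangle$.

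**Result 3.** *Assume Eq. (4), and let $t_N=N(\ln N+\xi_N)/\Gamma\ge0$.*

*(a) If $\xi_N\to+\infty$, then $\mathcal F(t_N)\to1$ for every sequence of initial states in the symmetric sector with $\langle a^\dagger a\rangle=O(N)$.*

*(b) If $\xi_N\to-\infty$, then $\mathcal F(t_N)\to0$ for every initial state $|u_0\rangle^{\otimes N}|\mathrm{vac}\rangle$ with fixed $0<|Z_0|<r_c$.*

The fidelity therefore switches from zero to one at time $N\ln N/\Gamma$, within a window of order $N$. Such cutoffs are known for independent subsystems and quadratic Lindbladians [8,9]. Here the dynamics is nonlinear, and part (a) allows entangled initial states as well as unstable ones, such as the normal state.

For the experimental values quoted in Ref. [3], $(\omega,\kappa,\omega_0)=2\pi\times(2.0,\,1.25,\,0.05)$ MHz, the wedge is approximately $0.55<\lambda_1/\lambda_2<1.80$. At $\lambda_1=\lambda_2=2\pi\times100$ kHz, Eq. (5) gives $\Gamma\approx2\pi\times7.1$ kHz. The drift time $N/\Gamma$ is then about 2 s for $N=10^5$ and 20 ms for $N=10^3$. These estimates neglect atomic loss and decoherence, as does the model.

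In conclusion, the nearly dark family is a metastable manifold with an explicit equation of motion. Cavity loss alone completes the preparation of the exact dark state, with no adjustment of ramps. Results 1 and 2 hold for all couplings. Outside the wedge, where superradiant states can trap the system, we do not determine the relaxation time.

---

# Supplementary Material

Constants $C,c_0>0$ are independent of $N$ and may change from line to line. We write $n_a=a^\dagger a$. Since $\|J\|=O(\sqrt N)$,

$$\partial_t\langle n_a^m\rangle\le-\kappa\langle n_a^m\rangle+C_mN^m .\tag{S1}$$

This bounds the photon moments used below.

## I. Steady states at finite atom number

### A. Dark states and SU(3) representations

Let $|b_\perp\rangle$ and $|c_\perp\rangle$ be the excited one-atom states orthogonal to $|b\rangle$ and $|c\rangle$. Note that $\langle b|c\rangle=s$.

For $s\ne0$, $A$ and $B$ generate an $\mathfrak{sl}_2$ that acts on $\mathrm{span}\{|0\rangle,|c\rangle\}$ and annihilates $|b_\perp\rangle$. Their common kernel consists of its singlets. The $GL_3$ representation $\mu$ contains the $GL_2$ representation $(k_1,k_2)$ once if $\mu_1\ge k_1\ge\mu_2\ge k_2\ge\mu_3$, and otherwise not at all [10]. A singlet requires $k_1=k_2=\mu_2$, so it is unique and has $\Sigma_{00}=\mu_2$.

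For $s=0$, $A$ and $B$ are the simple raising operators for the ordered basis $(c,0,b)$. Their common kernel is the highest-weight ray, which again has $\Sigma_{00}=\mu_2$.

By Schur–Weyl duality, $\dim\mathcal D$ counts the standard Young tableaux with $N$ boxes and at most three rows. This is the Motzkin number [11].

### B. Absence of other steady states

We follow the invariant-subspace strategy of Ref. [1]. The additional difficulty is that the cavity is infinite dimensional.

Since $[H,\Pi]=0$ and $a\Pi=0$, we have $\mathcal L^\dagger\Pi=2\kappa a^\dagger\Pi a\ge0$. Hence $\mathrm{Tr}\,\Pi\rho(t)$ is nondecreasing. By trace-norm contractivity we may assume $\langle n_a\rangle<\infty$ initially. By Eq. (S1), the time averages of $\rho(t)$ then have a stationary trace-norm limit point $\rho_\infty$. It suffices to show that $\sigma=(1-\Pi)\rho_\infty(1-\Pi)$ vanishes.

From $\mathrm{Tr}\,\rho_\infty\mathcal L^\dagger\Pi=0$ we get $\Pi a\rho_\infty=0$. With $H_e=H-i\kappa n_a$, it follows that

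$$-i(H_e\sigma-\sigma H_e^\dagger)+2\kappa a\sigma a^\dagger=0\tag{S2}$$

between vectors with bounded photon number. Let $\mathcal M$ be the space of such vectors annihilated by $\sigma$. It contains $\mathcal D\otimes|\mathrm{vac}\rangle$. For $\psi\in\mathcal M$, the diagonal element of Eq. (S2) gives $\sigma a^\dagger\psi=0$, and the other elements then give $\sigma H_e^\dagger\psi=0$. Thus $\mathcal M$ is invariant under $a^\dagger$ and $H_e^\dagger$.

*The photon number of $\sigma$ is bounded.* For $s=0$, the operator $G=n_a+\Sigma_{00}+2\Sigma_{bb}/\lambda^2\ge0$ obeys $\mathcal L^\dagger G=-2\kappa n_a$. Hence $\int_0^\infty\langle n_a\rangle dt<\infty$, and $\rho_\infty$ has an empty cavity.

For $s\ne0$, view vectors as polynomials in $z=a^\dagger$ with atomic coefficients. Then $\mathcal M$ is a $\mathbb C[z]$-module, and it is invariant under

$$J^\dagger=[H_e^\dagger,a^\dagger]-(\omega+i\kappa)a^\dagger,\qquad [H_e^\dagger,J^\dagger]=[-\omega_0\Sigma_{00}+zJ,\,J^\dagger].$$

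We claim that these two operators generate $\mathfrak{sl}_3$ at every $z\ne0$. It suffices to take $N=1$.

The matrix $J^\dagger=|b\rangle\langle0|+|0\rangle\langle c|$ has eigenvalues $\pm j,0$, with $j^2=s$. Its right eigenvectors are $\pm j|0\rangle+|b\rangle$ and $|c_\perp\rangle$. Its left eigenvectors are $\pm j\langle0|+\langle c|$ and $\langle b_\perp|$. Between these vectors, $U=-\omega_0\Sigma_{00}+zJ$ has the elements

$$U_{0\pm}=\pm zj\langle b_\perp|c\rangle,\qquad U_{\pm0}=\pm zj\langle b|c_\perp\rangle,\qquad U_{+-}+U_{-+}=2\omega_0s .$$

All are nonzero, and the off-diagonal elements of $[U,J^\dagger]$ are nonzero multiples of those of $U$.

The first two formulas show that the generated algebra acts irreducibly on $\mathbb C^3$. It is therefore either $\mathfrak{sl}_3$ or a spin-1 copy of $\mathfrak{sl}_2$. In the latter, $\mathrm{ad}\,J^\dagger$ has only the eigenvalues $0,\pm j$. The third formula supplies an eigenvalue $2j$ or $-2j$, which proves the claim.

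At any $z\neq0$, the values of the polynomials in $\mathcal M$ thus form an $\mathfrak{sl}_3$-invariant space containing $\mathcal D$. By Sec. I A, this is the whole atomic space. A basis matrix of $\mathcal M$ therefore has a determinant that can vanish only at $z=0$, and so is proportional to some $z^m$. By Cramer's rule, $\mathcal M$ contains every polynomial divisible by $z^m$. Hence $\sigma$ has fewer than $m$ photons.

*The state $\sigma$ vanishes.* Its support is finite dimensional and invariant under $a$ and $H_e$. It is therefore also invariant under $J=[a,H_e]-(\omega-i\kappa)a$. If $\sigma\ne0$, the space $\mathcal S$ of atomic vectors $\psi$ with $\psi\otimes|\mathrm{vac}\rangle$ in the support is nonzero and $J$-invariant.

The $m$-photon component of $H_e^m(\psi\otimes|\mathrm{vac}\rangle)$ is proportional to $J^m\psi$. So $J$ is nilpotent on $\mathcal S$. For $s\neq0$, $J$ is diagonalizable, which gives $J\mathcal S=0$. For $s=0$, the same follows with $m=1$.

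Now $H_e$ acts on $\mathcal S$ as $-\omega_0\Sigma_{00}$, so $\Sigma_{00}$ preserves $\mathcal S$. Then $[\Sigma_{00},J]=A-B$ also vanishes on $\mathcal S$. Thus $\mathcal S\subset\mathcal D$, contradicting $\Pi\sigma=0$. This proves Result 1.

## II. Slow dynamics of the inverted states

### A. Exact phase-space equation

In the symmetric sector, we use bosons $d$ for level $|0\rangle$ and $e=(e_1,e_2)$ for the excited levels. Let $e_b=b^\dagger e/\lambda$, $n_b=e_b^\dagger e_b$, $n_d=d^\dagger d$ and $G=n_a+n_d+2n_b$.

Let $\mathbb E$ and $\Pr$ refer to the Husimi function of the four modes, with complex arguments named after the modes. Put

$$X=(a,d),\qquad u=e/\sqrt N,\qquad p=b^\dagger u,\qquad q=c^\dagger u .$$

In anti-normal ordering, left multiplication by a creation operator acts as $\bar a-\partial_a$. Hence $\partial_t\mathbb E\varphi=\mathbb E(\partial_t+\mathcal G)\varphi$ holds exactly, with

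$$\begin{aligned}\mathcal G&=\mathcal G_u+N^{-1}\big[(Y+i\,c\,d\,\partial_a)\cdot\partial_u+\text{c.c.}\big],\qquad Y=-i(b\,ad+c\,\bar ad),\\ \mathcal G_u&=2\kappa\partial_a\partial_{\bar a}+\Big\{-[(\kappa+i\omega)a+ip\bar d+i\bar qd]\partial_a+i[\omega_0d-p\bar a-qa]\partial_d+ip\,\partial_a\partial_d+\text{c.c.}\Big\}.\end{aligned}\tag{S3}$$

As in the Dicke model [12], the diffusion is not positive. We use only the positivity of the Husimi function itself.

Two elementary facts will be needed. First, for $\nu=|u|^2+|d|^2/N-1$, the variable $N(1+\nu)$ is Gamma distributed with shape $N+3$ at all times. Thus $\mathbb E\nu^{2\ell}=O(N^{-\ell})$, and $|\nu|\ge1/8$ has probability $O(e^{-c_0N})$.

Second, given the occupation numbers, $|X|^2+|e_b|^2$ is Gamma distributed with shape $n_a+n_d+n_b+3$. Its median exceeds $n_a+n_d+n_b$, so

$$\langle\mathbb 1(G\ge2K)\rangle\le2\Pr(|X|^2+|e_b|^2\ge K).\tag{S4}$$

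### B. Fluctuations and drift

The operator $\mathcal G_u$ describes the Gaussian fluctuations at frozen $u$. Its drift matrix $M_u$ has the characteristic polynomial

$$z^4+2\kappa z^3+(R+\omega_0^2+2\Delta)z^2+2\kappa(\omega_0^2+\Delta)z+E .$$

By the Routh–Hurwitz criterion, all roots have negative real part exactly when $S>0$. This is Eq. (2).

Rephase $a$ and $d$ so that $p$ and $q$ are real. The stationary quantum moments satisfy

$$\begin{aligned}&\kappa\langle n_a\rangle=2q\,\mathrm{Im}\langle a^\dagger d\rangle=-2p\,\mathrm{Im}\langle ad\rangle,\\ &\omega_0\langle d^2\rangle=p\langle a^\dagger d\rangle+q\langle ad\rangle,\qquad(\omega-i\kappa)\langle a^2\rangle=-p\langle a^\dagger d\rangle^*-q\langle ad\rangle,\\ &(\omega-\omega_0-i\kappa)\langle ad\rangle+p\langle1+n_a+n_d\rangle+q\langle a^2+d^2\rangle=0,\\ &(\omega+\omega_0+i\kappa)\langle a^\dagger d\rangle+q\langle n_d-n_a\rangle+p\langle d^2-a^{\dagger2}\rangle=0 .\end{aligned}$$

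Write $\langle ad\rangle=fp$, $\langle a^\dagger d\rangle=hq$ and $\langle n_a\rangle=2xy\zeta$. The first two lines and the imaginary parts of the last two give

$$f=-y\zeta\Big[\frac{\Theta}{R+\Delta}+\omega+i\kappa\Big],\qquad h=x\zeta\Big[\frac{\Theta}{R+\Delta}-\omega+i\kappa\Big].$$

Eliminating $\langle n_d\rangle$ between the remaining real parts gives $\zeta=\omega_0^2(R+\Delta)/(SE)$. The resulting $\langle n_a\rangle$ agrees with the photon fluctuations of Ref. [3].

The Gaussian average of $Y$ is $-i(fpb+hqc)$. It induces

$$dZ/d\tau=-i\,[fZ(\lambda^2-sZ)+h(s-\lambda^2Z)] .$$

Using $\lambda^2(x+y)-2s\,\mathrm{Re}(p\bar q)=\lambda^2y_*|u|^2$, we obtain Eq. (3) at $|u|=1$. At other $|u|$ near one, the drift changes by $O(|Z|\,||u|^2-1|)$. Setting $x=0$ and $y=y_*$ gives Eq. (5).

### C. Control of the averaging error

We use the perturbed test function method of stochastic averaging [13]. Fix $r<r_c$, an orbit $Z_\tau$ in $|Z|<r$, and a small $\epsilon_0>0$. Put

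$$\varphi=|Z-Z_\tau|^2,\qquad\dot\varphi=2\,\mathrm{Re}\{(Z-Z_\tau)^*[v(Z)-v(Z_\tau)]\}.$$

We work on the domain $|Z|\le r$, $\frac12\le|u|^2\le2$, $|X|^2\le\eta N$, with $\eta<1/8$ small.

Since $M_u$ is stable, there are unique quadratic forms $\chi$ and $P>0$ in $X$, smooth in $u$, such that

$$(M_uX)\cdot\nabla\chi=-(Y\cdot\partial_u\varphi+\text{c.c.}),\qquad(M_uX)\cdot\nabla P=-|X|^2 .$$

The expression $\mathcal G_u\chi+(Y\cdot\partial_u\varphi+\text{c.c.})$ is independent of $X$. It therefore equals the Gaussian average of its second term, which is the derivative of $\varphi$ along the averaged drift. Also $|\chi|\le C\sqrt\varphi\,|X|^2$, and

$$\mathcal GP^2\le C-c_0|X|^4+C|X|^6/N .$$

Choose $\eta$ so that the last term is at most half of $c_0|X|^4$. For large $\Lambda$, the function

$$W=\varphi+\chi/N+\Lambda P^2/N^2$$

then satisfies

$$W\ge(1-\epsilon_0)\varphi+c_0\Lambda|X|^4/N^2,\qquad|W-\varphi|\le C|X|^2/N,\tag{S5}$$

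$$N(\partial_t+\mathcal G)W\le\dot\varphi+C|\nu||Z|\sqrt\varphi+(C-|X|^4)/N .\tag{S6}$$

Here we used $||u|^2-1|\le|\nu|+|X|^2/N$. Moreover, $\nabla_XW=O(\sqrt W|X|/N)$ and $\nabla_uW=O(\sqrt W)$. For any smooth $g$, Eq. (S3) thus gives

$$\mathcal Gg(W)=g'(W)\,\mathcal GW+g''(W)\,O(W|X|^2/N^2).\tag{S7}$$

Call a bounded function $w(\tau)\ge1/N$ a *barrier* if:

- $|w'|\le Cw$;
- the disk $\varphi\le w/(1-\epsilon_0)$ lies in $|Z|<r$;
- $\dot\varphi\le(w'/w)\varphi$ on that disk.

Take a smooth nondecreasing $g$ with $g(z)=z$ near zero, $g<1$ on $[0,1)$, and $g=1$ on $[1,\infty)$. Let $F=g(W/w)$ on the domain and $F=1$ outside it.

For large $\Lambda$, Eq. (S5) shows that $F=1$ near the $Z$ and $X$ boundaries. We interpolate smoothly to one in the layers $|u|^2\notin[\frac34,\frac54]$. There $|\nu|\ge1/8$, so this costs only $O(e^{-c_0N})$. We omit such terms below.

**Lemma.** *For every barrier and every integer $\ell\ge1$,*

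$$\frac{d}{d\tau}\mathbb EF^\ell\le C_\ell\,\mathbb E\Big[\frac{F^{\ell-1}}{Nw}+\mathbb 1(F<1)\,F^{\ell-1/2}\frac{|\nu||Z|}{\sqrt w}\Big].\tag{S8}$$

*Proof.* Put $z=W/w$ and $\psi=(g^\ell)'\ge0$. Equations (S5)–(S7) and the barrier property give

$$N(\partial_t+\mathcal G)F^\ell\le\frac{\psi\,(C-\frac12|X|^4)+Cz|\psi'||X|^2}{Nw}+C\psi\,\frac{|\nu||Z|\sqrt\varphi}{w}.$$

Completing the square in $|X|^2$ bounds the first numerator by $C(\psi+z^2\psi'^2/\psi)$. This is at most $C_\ell g^{\ell-1}$. Near zero the bound is explicit. Elsewhere it follows from $\psi'^2\le C\psi$, which holds for nonnegative functions with bounded second derivative. Finally, $\varphi\le CwF$ wherever $F<1$. ∎

### D. Dynamics on times of order $N$

On $[0,T]$, the function $w=w_0e^{L\tau}$ is a barrier for large $L$ and small $w_0$. Young's inequality bounds the right side of Eq. (S8) by $C(\mathbb EF^\ell+N^{-\ell})$. Hence

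$$\mathbb EF^\ell(\tau)\le C_{\ell,T}\big[\mathbb EF^\ell(0)+N^{-\ell}\big].\tag{S9}$$

For $|u_0\rangle^{\otimes N}|\mathrm{vac}\rangle$, the three unoccupied modes have Gaussian Husimi variables of order one. Thus $\mathbb EF^\ell(0)=O(N^{-\ell})$.

The excited block of $\rho^{(1)}$ is $\mathbb E\,uu^\dagger-\mathbb 1/N$. Where $F<1$, we have $uu^\dagger=u_\tau u_\tau^\dagger+O(\sqrt F+|\nu|)$. The complementary event has probability $O(1/N)$ and is handled by the Cauchy–Schwarz inequality.

The population of $|0\rangle$ follows from normalization. Its coherences with the excited levels vanish by the symmetry $(a,d)\to-(a,d)$. This proves Result 2.

## III. Relaxation to the dark state

We now assume Eq. (4).

### A. Two operator inequalities

The operator

$$V=n_a+\frac{s}{2\lambda^2}(a^2+a^{\dagger2})-\frac{2\lambda_1\lambda_2}{\lambda^2}(\Sigma_{12}+\Sigma_{21})$$

reduces at $s=0$ to the U(1) generator of Ref. [3]. For every $s$, the coupling terms cancel in its equation of motion:

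$$\mathcal L^\dagger V=-2\kappa n_a-\frac{s}{\lambda^2}\big[(\kappa+i\omega)a^2+\text{h.c.}\big]\le C-c_0n_a .\tag{S10}$$

The inequality holds because Eq. (4) is equivalent to $|s|\sqrt R<\kappa\lambda^2$.

We transfer this control to the atoms by a commutator construction of hypocoercive type [14]. Let $J_-=A-B$ and $I=A^\dagger A+B^\dagger B$. From $A^\dagger A=\lambda^2(n_d+1)n_b/N$ and $B^\dagger B=n_d(c^\dagger e)(e^\dagger c)/N$, we have

$$\lambda^2(n_b+n_d)/N\le I\le CG,\qquad I\ge c_0\,n_d(N-n_d)/N .\tag{S11}$$

Also $[A,B]=[s\,n_d-(e^\dagger c)(b^\dagger e)]/N$, which gives $\|[A,B]\psi\|\le C(\|A\psi\|+\|B\psi\|)$.

The Heisenberg equations are

$$\begin{aligned}\mathcal L^\dagger a&=-(\kappa+i\omega)a-iJ,\\ \mathcal L^\dagger J&=-i\omega_0J_-+ia[J^\dagger,J],\\ \mathcal L^\dagger J_-&=-i\omega_0J+ia[J^\dagger,J_-]-2ia^\dagger[A,B].\end{aligned}$$

All commutators here are bounded uniformly in $N$. For $\alpha=\|a\psi\|$, $j=\|J\psi\|$ and $j_-=\|J_-\psi\|$, they imply

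$$\begin{aligned}\mathrm{Im}\langle\mathcal L^\dagger(a^\dagger J)\rangle&\ge j^2-C\alpha(\alpha+j+j_-),\\ \mathrm{Im}\langle\mathcal L^\dagger(J^\dagger J_-)\rangle&\ge\omega_0j_-^2-C(\alpha+j)(j+j_-).\end{aligned}$$

Put $\Phi=-C_1\mathrm{Im}(a^\dagger J)-C_2\mathrm{Im}(J^\dagger J_-)$. Choosing first $C_2$ and then $C_1$ large gives

$$\mathcal L^\dagger\Phi\le Cn_a-I,\qquad\pm\Phi\le C(n_a+I).\tag{S12}$$

Both $\langle V\rangle$ and $\langle\Phi\rangle$ are $O(N)$ at all times. Integrating Eqs. (S10) and (S12) bounds the average of $\langle n_a+I\rangle$ over any time interval of length $N$. By Eq. (S11), every such time-averaged state obeys

$$\mathbb E\big[|a|^2+|d|^2|u|^2\big]\le C .\tag{S13}$$

### B. Entry into the stable region

Let $\bar\rho_N$ be the average of $\rho(t)$ over $0\le t\le N$. It suffices to prove Result 3(a) along some subsequence of any given sequence.

By Eq. (S13) and $\nu\to0$, one of two vectors is of order one with probability arbitrarily close to one. Either $X$ is bounded, near the inverted states, or $(a,e)$ is bounded, near the normal state. Pass to a subsequence on which the two corresponding Husimi laws converge. Their limiting masses sum to one.

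Consider the inverted part, and write $X$ in real quadratures. Test with $\vartheta(u)e^{ik\cdot X}$, where $\vartheta\ge0$ is smooth and supported near $|u|=1$. In $\bar\rho_N$, the mean of $\mathcal G$ applied to this function is $O(1/N)$. By Eq. (S13), so is the contribution of $\mathcal G-\mathcal G_u$, and the remaining term is uniformly integrable.

For almost every $u$ in the limiting law, the function $\mathcal C_u(k)=e^{|k|^2/4}\,\mathbb E[e^{ik\cdot X}|u]$ therefore satisfies

$$(M_u^Tk)\cdot\nabla\mathcal C_u=\tfrac\kappa2|k_a|^2\,\mathcal C_u ,$$

where $k_a$ is the cavity component of $k$. Moreover, $|\mathcal C_u|\le1$. Indeed, before the limit, $\vartheta(u)e^{|k|^2/4+ik\cdot X}$ represents a positive operator on the $e$ modes tensored with a unitary on $a,d$.

With $k(t)=e^{M_u^Tt}k$, it follows that

$$|\mathcal C_u(k)|\le\exp\Big(-\frac\kappa2\int_0^\infty|k_a(t)|^2dt\Big).$$

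Suppose that $M_u^T$ has an eigenvalue with nonnegative real part. Its eigenvector has a cavity component, because $\omega_0\neq0$ and $(p,q)\ne0$. The integral then diverges for arbitrarily small real $k$. This contradicts $\mathcal C_u(0)=1$ and continuity. (Related obstructions for Gaussian semigroups are studied in Ref. [15].) The inverted part is therefore carried by the open disk (2).

For the normal part, add the constant $\omega_0N$ to $H$. Repeat the argument with $d/\sqrt N$ as the slow variable and $(a,e)$ as the fast one. Absorbing the phase of $d$ into $e$, the frozen linear flow is

$$\dot a=-(\kappa+i\omega)a-i(b^\dagger e+e^\dagger c),\qquad\dot e=-i\omega_0e-i(ba+c\bar a).$$

The classical quadratic form $V$ is nonincreasing along this flow, by the cancellation in Eq. (S10). It also takes negative values, so the flow is not asymptotically stable. Every left eigenvector has a cavity component, since $b$ and $c$ span $\mathbb C^2$. The normal part consequently has zero mass.

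Thus, for every $\epsilon>0$, there are $r_1<r_c$ and $K_1$ such that, in $\bar\rho_N$ and for large $N$ on the subsequence,

$$\Pr(|Z|\le r_1,\ |X|\le K_1)\ge1-\epsilon .\tag{S14}$$

### C. Contraction to a bounded number of excitations

Evolve from $\bar\rho_N$, and apply Sec. II C with $Z_\tau\equiv0$ and $r_1<r<r_c$. By Eqs. (3)–(5),

$$\dot\varphi\le-\gamma(\varphi)\varphi,\qquad\gamma(\varphi)=\max(c_0,\Gamma-C\sqrt\varphi).$$

Choose $r_1^2<w(0)<(1-\epsilon_0)r^2$, and let $w'=-w\,\gamma\big(w/(1-\epsilon_0)\big)$. This is a barrier as long as $w\ge1/N$. Since $\sqrt w$ is integrable, $w$ lies between two constant multiples of $e^{-\Gamma\tau}$.

By Eq. (S14), a large fixed $\ell$ gives $\mathbb EF^\ell(0)\le2\epsilon$. Where $F<1$, we have $|Z|\le C\sqrt w$. The Lemma therefore yields

$$\mathbb EF^\ell(\tau)\le\mathbb EF^\ell(0)+Ce^{\Gamma\tau}/N+C\tau/\sqrt N .\tag{S15}$$

Put $\tau_1=(\ln N-K)/\Gamma$, with $K$ large and fixed. Throughout $[\tau_1,\tau_1+1]$, the event $F<1$ has probability at least $1-4\epsilon$. On this event, $|e_b|^2\le Ce^K$ and $|u|^2\ge\frac12$.

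Average the state over this interval, so that Eq. (S13) also bounds $|X|$ in probability. Equation (S4) then gives $\langle\mathbb 1(G\ge K_2)\rangle\le10\epsilon$ for some $K_2$ independent of $N$. The averaged state is therefore within trace distance $C\sqrt\epsilon$ of a state supported on $G\le K_2$.

### D. Removal of the last excitations

Start from a state supported on $G\le K_2$. The only terms of $H$ that fail to commute with $G$ are $(s/\lambda\sqrt N)\,a^\dagger e_b^\dagger d$ and its adjoint. The Cauchy–Schwarz inequality between eigenspaces of $G$ gives

$$\mathcal L^\dagger G\le-2\kappa n_a+C\sqrt{G/N}\,(n_a+n_d).$$

For small $\epsilon_1$, the operator $\mathcal W=G+\epsilon_1\Phi$ satisfies $G/2\le\mathcal W\le2G$. Choose $\epsilon_2$ small compared with $\epsilon_1^2$. Equations (S11) and (S12) then give

$$\mathcal L^\dagger\mathcal W\le-\frac{c_0}{N}\mathcal W+CG^{3/2}\,\mathbb 1(G>\epsilon_2N).\tag{S16}$$

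The initial state has $\mathbb EF^\ell(0)=O(N^{-\ell})$ for the barrier of Sec. II D with $Z_\tau\equiv0$. By Eqs. (S9) and (S4), the event $G>\epsilon_2N$ has probability $O(N^{-\ell})$ up to any fixed slow time $T$.

Since $\langle G^3\rangle=O(N^3)$, the last term of Eq. (S16) integrates to $O(N^{(5-\ell)/2})$. Taking $\ell=6$,

$$1-\mathcal F(NT)\le\langle G\rangle\le4K_2e^{-c_0T}+o(1).$$

Now choose $T$ large. Because $\mathcal F$ is nondecreasing, the two time averages can be replaced by the latest time they involve. For the original evolution,

$$\mathcal F\big(N(\tau_1+T+2)\big)\ge1-C\sqrt\epsilon-o(1),$$

with a numerical constant $C$. This time is eventually smaller than $t_N$, and $\epsilon$ was arbitrary. This proves Result 3(a).

### E. Lower bound on the preparation time

Let $Z_\tau$ start at $0<|Z_0|<r_c$. Since $|Z_\tau|$ decays exponentially and $d\ln|Z_\tau|^2/d\tau=-\Gamma+O(|Z_\tau|)$, the quantity $|Z_\tau|^2$ lies between two positive multiples of $e^{-\Gamma\tau}$.

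The derivative of $v$ at zero is multiplication by a complex number with real part $-\Gamma/2$. Hence $\dot\varphi\le(-\Gamma+C|Z_\tau|)\varphi$ wherever $|Z-Z_\tau|\le|Z_\tau|/2$ and $|Z|\le r$.

For small $w_0$, the function

$$w(\tau)=w_0\exp\int_0^\tau(-\Gamma+C|Z_{\tau'}|)\,d\tau'$$

is a barrier up to $\tau=t_N/N$, and it satisfies $w/(1-\epsilon_0)\le|Z_\tau|^2/4$. Equation (S15) holds again, now with $\ell=1$ and $\mathbb EF(0)=O(1/N)$.

If $\xi_N\to-\infty$, then $\mathbb EF\to0$ at time $t_N$. With probability tending to one,

$$|e_b|^2\ge c_0N|Z_\tau|^2\ge c_0e^{-\xi_N}\to\infty .$$

In $|D,\mathrm{vac}\rangle$, by contrast, $|e_b|^2$ is exponentially distributed with unit mean. A single heterodyne measurement thus distinguishes the two states with vanishing error, so $\mathcal F(t_N)\to0$. This proves Result 3(b).
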